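\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Op}{\mathrm{Op}}
\numberwithin{equation}{section}

\title[Optimal exponents in the Borg-Levinson theorem]{Optimal H\"older exponents for the multi-dimensional Borg-Levinson theorem with partial spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choulli and Stefanov proved that a bounded potential depends H\"older continuously on the Dirichlet eigenvalues and the normal derivatives of the eigenfunctions, even when these data are known only asymptotically. We find the optimal exponent in their theorem in every dimension $n\ge2$, and show that it is attained. We also prove that any power rate in the asymptotics gives H\"older stability. For their theorem with finitely many data missing, we find the optimal exponent in the plane, and in higher dimensions under an $H^s$ bound with $s\ge n/2$. Optimality is shown with isospectral potentials in a ball.
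\end{abstract}

\section{Introduction}

The theorem of Borg and Levinson was carried over to dimensions $n\ge2$ by Nachman, Sylvester and Uhlmann \cite{NSU} and by Novikov \cite{No}. It says that $q$ is determined by the Dirichlet eigenvalues of $-\Delta+q$ together with the normal derivatives of the normalized eigenfunctions. Alessandrini and Sylvester \cite{AS} showed that the dependence on the data is conditionally H\"older, and Isozaki \cite{I} showed that uniqueness survives the loss of finitely many data. Choulli and Stefanov \cite{CS} joined these two results. They obtained H\"older stability when finitely many data are missing, and also when the data are known up to a remainder that decays fast enough. Their distances carry polynomial weights, so the errors in the traces may grow with the index. The exponent they give is small: below $1/62$ for $n=2$ and below $1/107$ for $n=3$.

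Kavian, Kian and Soccorsi \cite{KKS} started a different line of work. There the differences of the traces are assumed square summable, and the potential is estimated by the asymptotic distance between the eigenvalues. This has been done on simple manifolds \cite{BCDKS}, for unbounded potentials \cite{KS}, and with an unknown Robin coefficient \cite{MM}. The summability assumption excludes the growing errors allowed in \cite{CS}. Further H\"older estimates are in \cite{Ch1,Ch2,CT}. To our knowledge, the best exponent in the theorems of \cite{CS} has not been determined.

The purpose of this paper is to determine it. Let $m>n/2+3/4$ be the integer that fixes the weights in \cite{CS}. For asymptotic data, \cite[Theorem~2.3]{CS} holds with
\[
\gamma=\frac{2}{4m-2n+3},
\]
and in a ball it fails with any larger exponent; see Theorems~\ref{t1} and~\ref{t3}. With finitely many data missing, \cite[Theorem~2.2]{CS} holds with every $\gamma<2/(4m-n+2)$; see Theorem~\ref{t2}. This threshold is optimal for $n=2$, where it equals $1/4$ if $m=2$. For $n\ge3$ we prove that the corresponding threshold is optimal only under a stronger a priori bound.

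Like \cite{I,CS}, we test the spectral data against pairs of plane waves of equal energy. We superpose all such pairs in a dyadic range of frequencies, so that the orthogonality of the eigenfunctions can be used. Averages over the frequency also appear in \cite{MM}, where they remove finitely many data. To avoid losses, we keep the remainders linear in $q_1-q_2$ and keep the waves transversal to the boundary. Our examples oscillate rapidly, as do those of Mandache \cite{Ma}. To control all their eigenfunctions we exclude resonances by varying a parameter, an idea borrowed from the theory of Anderson localization \cite{FS}.

\section{Main Results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. For a real $q\in L^\infty(\Omega)$, let $A(q)=-\Delta+q$, with domain $H^2(\Omega)\cap H_0^1(\Omega)$. Let $\lambda_1(q)\le\lambda_2(q)\le\dots$ be its eigenvalues, and let $\{\phi_k(q)\}$ be any corresponding orthonormal basis of eigenfunctions. Given two potentials, we denote by $q$ the extension of $q_1-q_2$ by zero, and we assume that
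\begin{equation}\label{ap}
\|q_1\|_{L^\infty(\Omega)}+\|q_2\|_{L^\infty(\Omega)}+\|q\|_{H^s(\R^n)}\le M
\end{equation}
for some $s>0$. The assumption of \cite{CS}, that $q$ is bounded in $H_0^1(\Omega)$, is the case $s=1$. Set
\[
e_k=\partial_\nu\phi_k(q_1)-\partial_\nu\phi_k(q_2),\qquad
d_k=|\lambda_k(q_1)-\lambda_k(q_2)|+\|e_k\|_{L^2(\Gamma)}.
\]

\begin{theorem}[Asymptotic data]\label{t1}
Assume \eqref{ap}. Let $a>0$ and $b,A,\delta\ge0$, and suppose that
\begin{equation}\label{hyp}
d_k\le\delta k^{b/n}+Ak^{-a/n},\qquad k\ge1.
\end{equation}
If $a>s+1/2$, then
\[
\|q_1-q_2\|_{L^2(\Omega)}\le C\delta^{\gamma},\qquad \gamma=\frac{s}{s+b+1/2}.
\]
If $0<a\le s+1/2$, the estimate holds for every positive $\gamma<(a+b)^{-1}\max\{a-\frac12,\frac{as}{s+1}\}$. The constant $C$ depends only on $\Omega,M,s,a,b,A,\gamma$.
\end{theorem}

The hypotheses of \cite[Theorem~2.3]{CS} imply \eqref{hyp} with $s=1$, $b=2m-n$ and $a=n\alpha-2m+n$, where $\alpha>(4m-1)/(2n)$.\footnote{The letter $\alpha$ is that of \cite{CS}.} Hence $a>n-1/2\ge3/2$, and the whole range of that theorem falls under the first case.

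The next theorem uses the distance of \cite[Theorem~2.2]{CS}.

\begin{theorem}[Finitely many data missing]\label{t2}
Assume \eqref{ap}. Fix a real $m>n/2$ and an integer $N\ge0$, and set
\[
\delta=\sup_{k>N}|\lambda_k(q_1)-\lambda_k(q_2)|+\sum_{k>N}k^{-2m/n}\|e_k\|_{L^2(\Gamma)}.
\]
If $\delta\le1/2$, then with $C=C(\Omega,M,s,m,N)$,
\[
\|q_1-q_2\|_{L^2(\Omega)}\le C\big(\delta|\log\delta|\big)^{\gamma},\qquad\gamma=\frac{s}{s+2m-n/2}.
\]
\end{theorem}

Our last result shows that these exponents cannot be raised, even if the eigenvalues are known exactly.

\begin{theorem}[Optimality]\label{t3}
Let $\Omega$ be the unit ball, $s\ge1$ and $M>0$. Consider pairs $q_1\ne q_2$ of smooth potentials that satisfy \eqref{ap} and have the same spectrum, with suitably chosen eigenfunctions.

\textup{(i)} For every $b\ge0$ there is $c>0$ such that, for arbitrarily small $\delta>0$, some pair satisfies
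\[
d_k\le\delta k^{b/n}\quad\text{for all }k\ge1,\qquad \|q_1-q_2\|_{L^2(\Omega)}\ge c\,\delta^{s/(s+b+1/2)}.
\]

\textup{(ii)} Let $\delta$ be as in Theorem~\ref{t2}. If $s\ge n/2$, then $\delta^{-\gamma}\|q_1-q_2\|_{L^2(\Omega)}$ is unbounded on these pairs for every $\gamma>s/(s+2m-n/2)$. If $s<n/2$, the same holds for every $\gamma>s/(s+2m-n+1/2)$.
\end{theorem}

\begin{remark}
Part (i) with $b=0$ shows that the range $a>0$ in Theorem~\ref{t1} is also optimal. If $a=0$, then \eqref{hyp} with $\delta=0$ does not imply $q_1=q_2$, however small $A>0$ is.
\end{remark}

\begin{remark}
We do not know whether the logarithm in Theorem~\ref{t2} is needed. For $s<n/2$ a gap remains between Theorems~\ref{t2} and~\ref{t3}. For example, when $n=m=3$ and $s=1$, the best exponent lies between $2/11$ and $2/9$. We do not claim optimality in the second case of Theorem~\ref{t1}.
\end{remark}

\section{Preliminaries}

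Adding a constant to both potentials changes neither $q$ nor $d_k$. Until Section~\ref{s6} we therefore assume $1\le q_j\le2M+1$. We write $\lambda_{j,k}$, $\phi_{j,k}$ and $\psi_{j,k}=\partial_\nu\phi_{j,k}$ for the data of $q_j$, and put $\tau_k=k^{1/n}$. By Weyl's law, $\lambda_{j,k}\asymp\tau_k^2$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$.

For $u\in H^2\cap H_0^1$ we use the trace inequality
\begin{equation}\label{tr}
\|\partial_\nu u\|_\Gamma\le C\|u\|^{1/4}\|\Delta u\|^{3/4}
\end{equation}
and Rellich's identity for a smooth real vector field $X$ (compare \cite{HT}),
\begin{equation}\label{rel}
\int_\Gamma X\cdot\nu\,|\partial_\nu u|^2=\Re\int_\Omega\big(2\Delta u\,X\cdot\nabla\bar u+2DX(\nabla u,\nabla\bar u)-(\operatorname{div}X)|\nabla u|^2\big).
\end{equation}

\begin{lemma}\label{l1}
We have $\|\psi_{j,k}\|_\Gamma\le C\tau_k$. Moreover, there is $k_1=k_1(\Omega,M)$ such that $w_k=\phi_{1,k}-\phi_{2,k}$ satisfies
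\[
\|w_k\|\le C\tau_k^{-1}\big(d_k^*+\|q\phi_{1,k}\|\big),\qquad d_k^*:=d_k+\mathbf 1_{\{k\le k_1\}}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{rel} with $X|_\Gamma=\nu$. If $f=(-\Delta-\lambda)u$ with $\lambda>0$, then \eqref{rel} with $X=x$ reads
\[
2\|\nabla u\|^2=\int_\Gamma x\cdot\nu\,|\partial_\nu u|^2+\Re(f,2x\cdot\nabla u+nu).
\]
By Poincar\'e's inequality and $\lambda\|u\|^2=\|\nabla u\|^2-(f,u)$, this gives $\lambda^{1/2}\|u\|\le C(\|\partial_\nu u\|_\Gamma+\|f\|)$. Apply this to
\[
(-\Delta-\lambda_{2,k})w_k=(\lambda_{1,k}-\lambda_{2,k}-q)\phi_{1,k}-q_2w_k .
\]
The last term can be absorbed for $k>k_1$. For $k\le k_1$ the claim is trivial.
\end{proof}

The kernel of $E_j(t)=e^{-tA(q_j)}$ lies between $0$ and the free heat kernel. Together with \eqref{tr}, this gives
\begin{equation}\label{heat}
\|E_j(t)\|_{L^\infty\to L^\infty}\le1,\quad\|qE_j(t)\|_{\HS}\le Ct^{-n/4}\|q\|,\quad\|\partial_\nu E_j(t)\|_{L^2(\Omega)\to L^2(\Gamma)}\le Ct^{-3/4},
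\end{equation}
where $\HS$ denotes the Hilbert-Schmidt norm.

Let $\cH=L^2(\Omega)\oplus L^2(\Gamma)$. A continuous function on $\R^n$ defines an element of $\cH$ by restriction. A kernel acts on $(f,f')\in\cH$ as it does on the measure $f\,dx+f'\,dS$. For $\tau\ge2$, a \emph{$\tau$-kernel} is a function
\[
K=\int_\tau^{2\tau}K_\sigma\,d\sigma,\qquad K_\sigma(x,y)=\int_{|\xi|=\sigma}\int_{|\eta|=\sigma}\mathsf k(\xi,\eta)\,e^{i(x\cdot\xi-y\cdot\eta)}\,dS_\xi\, dS_\eta ,
\]
where $\mathsf k$ is smooth and supported in $\tau\le|\xi|,|\eta|\le2\tau$, and each $K_\sigma$ is real and symmetric. Note that $\Delta_xK=\Delta_yK$. Set
\[
\cN(K)^2=\int_{\R^n}\|K(\cdot,y)\|_{\cH}^2\,dy,\qquad\cM(K)=\sup_\sigma\|K_\sigma\|_{\cH\to\cH}.
\]
By Plancherel's theorem,
\begin{equation}\label{pl}
\cN(K)^2=(2\pi)^n\int\Big\|\int_{|\xi|=|\eta|}\mathsf k(\xi,\eta)e^{ix\cdot\xi}\,dS_\xi\Big\|_{\cH}^2d\eta .
\end{equation}
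Thus multiplying $K_\sigma$ by a function of $\sigma$ multiplies $\cN$ and $\cM$ by at most its supremum.

Let $[u,v]=\Re(Ku,v)_{\cH}$, a symmetric form. We regard $\phi_{j,k}$ as an element of the first summand of $\cH$, and $\psi_{j,k}$ as an element of the second. Define
\[
S_{j,k}=[q_j\phi_{j,k}+\psi_{j,k},\phi_{j,k}],\qquad T_j(t)=\sum_ke^{-t\lambda_{j,k}}S_{j,k}.
\]
The next lemma plays the role of Isozaki's formula.

\begin{lemma}\label{l2}
For $0<t\le1$,
\[
\Big|T_1(t)-T_2(t)-\int q(x)(e^{t\Delta}K)(x,x)\,dx\Big|\le C\min\Big(t\tau^2,\frac1{t\tau^2}\Big)^{1/4}\tau^{\frac{n-1}2}\cN(K)\|q\|.
\]
\end{lemma}

\begin{proof}
All operators act on the first variable of $K$. With $F=E_1(t)-E_2(t)$,
\begin{equation}\label{three}
T_1-T_2=\int_\Omega q\,(E_1(t)K)(x,x)+\int_\Omega q_2\,(FK)(x,x)+\int_\Gamma(\partial_\nu FK)(x,x).
\end{equation}
Let $Bu=(q_2u,\partial_\nu u)\in\cH$. Let $\Pi:L^2(\R^n)\to L^2(\Omega)$ be the projection to frequencies $|\xi|\le2\tau$, followed by restriction. By Cauchy-Schwarz, the sum of the last two terms of \eqref{three} is at most $\|BF\Pi\|_{\HS}\,\cN(K)$ in modulus. Now
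\[
BF=-\int_0^tBE_1(t-r)\,q\,E_2(r)\,dr .
\]
Since $\|E_2(r)\Pi\|_{L^2\to L^\infty}\le C\tau^{n/2}$, we have $\|qE_2(r)\Pi\|_{\HS}\le C\tau^{n/2}\|q\|$. Alternatively, we can apply the second bound in \eqref{heat} to $qE_2(r)$ when $r\ge t/2$, and to $E_1(3t/4-r)q$ when $r\le t/2$. Therefore
\[
\|BF\Pi\|_{\HS}\le Ct^{1/4}\min(\tau^{n/2},t^{-n/4})\|q\|,
\]
which is enough because $n\ge2$.

For the first term of \eqref{three}, put $Z=E_1(t)K-e^{t\Delta}K$. Green's and Duhamel's formulas give
\[
Z=\int_0^t\Big((\partial_\nu E_1(t-r))^*(e^{r\Delta}K)|_\Gamma-E_1(t-r)\,q_1e^{r\Delta}K\Big)dr .
\]
Since $\cN(e^{r\Delta}K)\le e^{-r\tau^2}\cN(K)$,
\[
\|Z\|_{L^2(\Omega\times\R^n)}\le C\cN(K)\int_0^t\frac{e^{-r\tau^2}dr}{(t-r)^{3/4}}\le C\tau^{-1/2}\min\big((t\tau^2)^{1/4},(t\tau^2)^{-3/4}\big)\cN(K).
\]
The function $Z(x,\cdot)$ has frequencies at most $2\tau$, so $|Z(x,x)|\le C\tau^{n/2}\|Z(x,\cdot)\|_{L^2(\R^n)}$. Cauchy-Schwarz completes the proof.
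\end{proof}

Fix an integer $J\ge1$, and put $\varpi_k=\min(\tau_k/\tau,\tau/\tau_k)^{2J-1}$. The data will enter through
\[
\Sigma(K)=\sup\Big\{\sum_k\varpi_kd_k^*\kappa_k:\ \sum_k\kappa_k^2\le\cN(K)^2,\quad0\le\kappa_k\le\cM(K)\log\tau\Big\}.
\]

\begin{proposition}\label{p1}
There are $L_0$ and $C$, depending only on $\Omega,M,J$, such that for every $\tau$-kernel $K$ and every $L$ with $L_0\le L\le\tau^{1/(2n)}$,
\[
\Big|\int q(x)K(x,x)\,dx\Big|\le CL^{2J}\Sigma(K)+CL^{-1/2}\tau^{\frac{n-1}2}\cN(K)\|q\|.
\]
\end{proposition}

\begin{proof}
Let
\[
\chi(\lambda)=e^{-\lambda/(L\tau)^2}\big(1-e^{-L^2\lambda/\tau^2}\big)^J=\sum_{i=0}^J(-1)^i\binom Jie^{-t_i\lambda},\qquad t_i\tau^2=L^{-2}+iL^2 .
\]
For large $L_0$ we have $t_i\le1$, and $\chi(\sigma^2)\ge1/2$ on $[\tau,2\tau]$. Dividing $K_\sigma$ by $\chi(\sigma^2)$, we see that it suffices to estimate $\int q\,(\chi(-\Delta)K)(x,x)$. By Lemma~\ref{l2}, up to an admissible error this equals
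\begin{equation}\label{sum}
\sum_k\chi(\lambda_{1,k})(S_{1,k}-S_{2,k})+\sum_k\big(\chi(\lambda_{1,k})-\chi(\lambda_{2,k})\big)S_{2,k}.
\end{equation}

Extended by zero, the eigenfunctions satisfy
\begin{equation}\label{ext}
(-\Delta-\lambda_{j,k})\phi_{j,k}=-q_j\phi_{j,k}+\psi_{j,k}\,dS\quad\text{in }\R^n .
\end{equation}
Insert this into $[\Delta\phi_{1,k},\phi_{2,k}]=[\phi_{1,k},\Delta\phi_{2,k}]$ and rearrange. Omitting the index $k$, we get
\begin{equation}\label{id}
S_1-S_2=(\lambda_1-\lambda_2)[\phi_1,\phi_2]+[e,\phi_1+\phi_2]+[q_1\phi_1+q_2\phi_2,w].
\end{equation}
Put $\kappa_k'=\sum_j\|Kq_j\phi_{j,k}\|$ and $\kappa_k=\sum_j\|K\phi_{j,k}\|_{\cH}+\kappa_k'/\tau$. By Bessel's inequality, both sequences have $\ell^2$ norm at most $C\cN(K)$. Clearly $\kappa'_k\le C\tau\cM(K)$. By \eqref{ext} and Lemma~\ref{l1},
\[
\|K_\sigma\phi_{j,k}\|_{\cH}\le C\cM(K)\min\Big(1,\frac{\lambda_{j,k}^{1/2}}{|\sigma^2-\lambda_{j,k}|}\Big).
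\]
Integration in $\sigma$ gives $\kappa_k\le C\cM(K)\log\tau$.

For $\lambda$ between $\lambda_{1,k}$ and $\lambda_{2,k}$, we have $\chi(\lambda)+\lambda|\chi'(\lambda)|\le CL^{2J}\min(\tau_k/\tau,\tau/\tau_k)^{2J}$. Also $|S_{2,k}|\le C\tau_k\kappa_k$. By \eqref{id} and Lemma~\ref{l1}, the modulus of \eqref{sum} is therefore at most
\[
CL^{2J}\sum_k\varpi_kd_k^*\kappa_k+C\sum_ke^{-t_0\lambda_{1,k}}\lambda_{1,k}^{-1/2}\|q\phi_{1,k}\|\,\kappa_k'.
\]
The first term is at most $CL^{2J}\Sigma(K)$. For the second, \eqref{heat} gives
\[
\sum_ke^{-2t_0\lambda_{1,k}}\lambda_{1,k}^{-3/4}\|q\phi_{1,k}\|^2=c\int_0^\infty r^{-1/4}\|qE_1(t_0+r)\|_{\HS}^2\,dr\le C(L\tau)^{n-3/2}\|q\|^2 .
\]
So the second term is at most $C(L\tau)^{n/2-3/4}\cN(K)\|q\|$. This is admissible because $L\le\tau^{1/(2n)}$.
\end{proof}

\section{Proof of the stability estimate for asymptotic data}

Fix a smooth radial $\varphi\ge0$, supported in $1/2\le|\zeta|\le2$, such that $\sum_\mu\varphi(\zeta/\mu)=1$ for $|\zeta|\ge1$. Here $\mu$ runs over $1,2,4,\dots$. Put
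\[
Q_\mu=\int\varphi(\zeta/\mu)|\hat q(\zeta)|^2d\zeta .
\]
The projection to frequencies $|\zeta|\le1$, restricted to $L^2(\Omega)$, is compact. It has norm less than $1$, because the Fourier transform of a compactly supported function is entire. Hence, by \eqref{ap},
\begin{equation}\label{lp}
\|q\|^2\le C\sum_{\mu\le R}Q_\mu+CR^{-2s},\qquad R\ge1 .
\end{equation}
We say that $K$ \emph{represents} $Q_\mu$ if $\int q(x)K(x,x)\,dx=Q_\mu$. The next two lemmas are proved at the end of the section.

\begin{lemma}\label{lA}
For $\mu\le\tau$, some $\tau$-kernel represents $Q_\mu$ and satisfies, for every $\varepsilon>0$,
\[
\cN(K)\le\tau^{-n/2}\min\big(C(\tau\log\tau)^{1/2},\,C_\varepsilon\mu^{1+\varepsilon}\big)\|q\|.
\]
\end{lemma}

\begin{lemma}\label{lB}
For $\mu=\tau$, some $\tau$-kernel represents $Q_\mu$ and satisfies
\[
\cN(K)\le C\tau^{(1-n)/2}\|q\|,\qquad\cM(K)\le C\tau^{-n/2}\|q\|.
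\]
\end{lemma}

We first explain how the frequencies are summed. Fix $0<\theta<1$ and let $R$ be large. To each $\mu\le R$ we attach $\tau=\max(\mu,R^\theta)$ and a $\tau$-kernel $K^\mu$. If $\mu\ge R^\theta$, we take it from Lemma~\ref{lB} and set $\ell_\mu=1$. Otherwise we take it from Lemma~\ref{lA} and set $\ell_\mu=\log R$. In both cases $\cN(K^\mu)\le C\ell_\mu\tau^{(1-n)/2}\|q\|$.

\begin{lemma}\label{lS}
If $\Sigma(K^\mu)\le C\ell_\mu R^{-s}(\tau/R)^{1/2}\|q\|$ for all $\mu\le R$, then $\|q\|\le C'R^{-s}$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\min(\frac1{8J},\frac\theta{2n})$ and $L_1\ge L_0$. For large $R$, Proposition~\ref{p1} applies with $L=L_1(R/\tau)^\varepsilon$. It gives
\[
Q_\mu\le C\ell_\mu(\tau/R)^{\varepsilon/2}\big(L_1^{2J}R^{-s}\|q\|+L_1^{-1/2}\|q\|^2\big),
\]
with $C$ independent of $L_1$. Since $\theta<1$, the sum $\sum_{\mu\le R}\ell_\mu(\tau/R)^{\varepsilon/2}$ is bounded uniformly in $R$. Insert this into \eqref{lp}, and choose $L_1$ so large that the term with $\|q\|^2$ is absorbed.
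\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $\delta>0$ is small. After increasing $A$, \eqref{hyp} holds for $d_k^*$. Choose $2J-1>\max(a,b)+n$. By Cauchy-Schwarz, every $\tau$-kernel satisfies
\begin{equation}\label{cs}
\Sigma(K)\le C\tau^{n/2}(\delta\tau^b+\tau^{-a})\cN(K).
\end{equation}

Let $a>s+1/2$. Take $R=\delta^{-1/(s+b+1/2)}$ and $\theta=(s+b+1/2)/(a+b)<1$. For $\tau\ge R^\theta$ we have $\tau^{-a}\le\delta\tau^b$. Hence
\[
\Sigma(K^\mu)\le C\ell_\mu\delta\tau^{b+1/2}\|q\|=C\ell_\mu R^{-s}(\tau/R)^{b+1/2}\|q\|.
\]
Lemma~\ref{lS} gives $\|q\|\le CR^{-s}$, as claimed.

Let $a\le s+1/2$. We use Lemma~\ref{lA} for all $\mu\le R$, with the single value $\tau=\delta^{-1/(a+b)}$ and with $L$ a small power of $\tau$. For $R\le\tau$ and any $\varepsilon>0$, Proposition~\ref{p1}, \eqref{lp} and \eqref{cs} give
\[
\|q\|\le C_\varepsilon\tau^{\varepsilon-a}\min(\tau^{1/2},R)+CR^{-s}.
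\]
It remains to take $R=\tau$ or $R=\tau^{a/(s+1)}$.
\end{proof}

We now construct the kernels. Let $\beta\in C_0^\infty(\{1<|\xi|<2\})$ be even and nonnegative, and let $p$ be a real Schwartz function. Take $\mathsf k(\xi,\eta)=\beta(\xi/\tau)\beta(\eta/\tau)\hat p(\xi-\eta)$. Then
\begin{equation}\label{G}
K_\sigma(x,y)=\int p(z)G_\sigma(x-z)G_\sigma(y-z)\,dz,\qquad G_\sigma(x)=\int_{|\xi|=\sigma}\beta(\xi/\tau)e^{ix\cdot\xi}dS_\xi ,
\end{equation}
which is real and symmetric. Writing $\xi=\tau v+\zeta/2$ and $\eta=\tau v-\zeta/2$ with $v\perp\zeta$, we find
\begin{equation}\label{diag}
\begin{gathered}
K(x,x)=\int e^{ix\cdot\zeta}\hat p(\zeta)\frac{\tau^n}{|\zeta|}\,\mathsf m(\zeta/\tau)\,d\zeta,\\
\mathsf m(\zeta)=\int_{\zeta^\perp}|v+\zeta/2|\,\beta(v+\zeta/2)\,\beta(v-\zeta/2)\,dv .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lA}]
Take $\beta\not\equiv0$ radial. Then $\mathsf m$ is smooth and positive on $|\zeta|\le2$. By \eqref{diag}, $K$ represents $Q_\mu$ if
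\[
\hat p(\zeta)=\tau^{-n}\mu\,\varphi_1(\zeta/\mu)\hat q(\zeta),\qquad\varphi_1(\zeta)=|\zeta|\varphi(\zeta)/\mathsf m(\mu\zeta/\tau).
\]
The functions $\varphi_1$ form a bounded set in $C_0^\infty$.

With $\eta=-\sigma\omega$ and $|\omega|=1$, the inner integral in \eqref{pl} is $\beta(\eta/\tau)^2$ times the integral of $e^{ix\cdot(\eta+\zeta)}\hat p(\zeta)$ over the sphere $|\zeta|^2=2\sigma\omega\cdot\zeta$. This sphere passes through the origin, so an inversion turns it into a hyperplane (compare \cite{CQ}). Define
\[
f_x(\zeta)=e^{i\mu x\cdot\zeta}\varphi_1(\zeta)\hat q(\mu\zeta),\qquad F_x(\zeta)=|\zeta|^{2-2n}f_x(\zeta/|\zeta|^2).
\]
The integral over the sphere has modulus $\tau^{-n}\mu^n|\mathcal RF_x(\omega,\mu/(2\sigma))|$, where $\mathcal R$ is the Radon transform. Thus
\[
\|K(x,\cdot)\|_{L^2(\R^n)}^2\le C\tau^{1-n}\mu^{2n-1}\int_{\mathbb S^{n-1}}\int_{\mu/(4\tau)}^{\mu/(2\tau)}|\mathcal RF_x(\omega,t)|^2\,dt\,d\omega .
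\]
On functions supported in a fixed ball, $\mathcal R$ is bounded from $H^{r-(n-1)/2}$ to $L^2(\mathbb S^{n-1};H^r(\R))$ for every real $r$ \cite[Theorem~II.5.1]{Na}. The inversion and the cutoff $\varphi_1$ are bounded on all Sobolev spaces. Therefore
\[
\|\mathcal RF_x\|_{L^2(\mathbb S^{n-1};H^r)}^2\le C\mu^{-n}\int(1+\mu|x-z|)^{2r+1-n}|q(z)|^2\,dz .
\]
Now integrate over $x\in\Gamma$ and over $x\in\Omega$. For $r=0$ the weight has integral at most $C\mu^{1-n}\log(2\mu)$, which gives the first bound. For $r=1/2+\varepsilon$ it has integral at most $C\mu^{2-n+2\varepsilon}$. In this case $H^r(\R)\subset L^\infty(\R)$, so the length of the $t$-interval supplies a factor $\mu/\tau$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lB}]
Fix $z_0\in\overline\Omega$. Call a direction \emph{good} if the line through $z_0$ in that direction is nowhere tangent to $\Gamma$. The good directions form an open symmetric set. It has full measure, by Sard's theorem for the radial projection $\Gamma\setminus\{z_0\}\to\mathbb S^{n-1}$. For each $\zeta\ne0$, the directions of $v\pm\zeta/2$ are thus both good for almost every $v\perp\zeta$. By compactness, we can choose $\beta$ supported on good directions so that $\mathsf m>0$ on $1/2\le|\zeta|\le2$. There is also a closed ball $B$ centered at $z_0$ such that every line meeting $B$, with a direction from $\operatorname{supp}\beta$, is transversal to $\Gamma$.

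By a finite partition of unity, it suffices to represent $\int\varphi(\zeta/\tau)\widehat{\vartheta q}\,\overline{\hat q}\,d\zeta$, where $\vartheta$ is real and supported in the interior of $B$. By \eqref{diag}, this is achieved by
\[
\hat p(\zeta)=\tau^{-n}|\zeta|\,\frac{\varphi(\zeta/\tau)}{\mathsf m(\zeta/\tau)}\,\widehat{\vartheta q}(\zeta).
\]
We have $\|p\|_{L^2(\R^n)}\le C\tau^{1-n}\|q\|$ and $\|p\|_{L^1(\R^n\setminus B)}=O(\tau^{-\infty})\|q\|$.

Consider the pairs $(x,\omega)\in\Gamma\times\mathbb S^{n-1}$ such that $\omega$ is a direction from $\operatorname{supp}\beta$ and $x+\R\omega$ meets $B$. Choose a smooth $c(x,\omega)$, equal to $1$ near this compact set and supported in $\omega\cdot\nu(x)\ne0$. For $x\in\Omega$ put $c=1$. By non-stationary phase, inserting $c(x,\xi/\sigma)$ into the integral for $G_\sigma(x-z)$ changes it by $O(\tau^{-\infty})$, uniformly for $x\in\overline\Omega$ and $z\in B$. Define
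\[
P_\sigma f(x)=\int_{|\xi|=\sigma}c(x,\xi/\sigma)e^{ix\cdot\xi}f(\xi)\,dS_\xi .
\]
These operators are uniformly bounded from $L^2(\sigma\mathbb S^{n-1})$ to $\cH$. For $L^2(\Omega)$ this is the standard local bound \cite{AH}. For $L^2(\Gamma)$, note that the mixed Hessian of $x\cdot\omega$ on $\Gamma\times\mathbb S^{n-1}$ is nondegenerate where $\omega\cdot\nu(x)\ne0$. By \cite{H}, the operator with kernel $c(x,\omega)e^{i\sigma x\cdot\omega}$ therefore has norm $O(\sigma^{-(n-1)/2})$, which is the required bound after scaling.

Let $\mathsf k_\sigma$ be the operator on $L^2(\sigma\mathbb S^{n-1})$ with kernel $\mathsf k$. By \eqref{G},
\[
K_\sigma=P_\sigma\mathsf k_\sigma P_\sigma^*+O(\tau^{-\infty})\|q\|\quad\text{on }\cH .
\]
The image of $dS_\xi dS_\eta$ under $\zeta=\xi-\eta$ has density $c_n\sigma^2|\zeta|^{-1}(4\sigma^2-|\zeta|^2)^{(n-3)/2}$. This is $O(\tau^{n-2})$ on the support of $\mathsf k$. Hence
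\[
\|\mathsf k_\sigma\|_{\HS}\le C\tau^{n/2-1}\|p\|_{L^2(\R^n)}\le C\tau^{-n/2}\|q\|,
\]
which bounds $\cM(K)$. Inserting the same cutoff into \eqref{pl}, we get
\[
\cN(K)^2\le C\int_\tau^{2\tau}\|\mathsf k_\sigma\|_{\HS}^2\,d\sigma+O(\tau^{-\infty})\|q\|^2\le C\tau^{1-n}\|q\|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t2}}

We may replace $\delta$ by any small positive upper bound for it. By Lemma~\ref{l1}, $d_k^*\le C$ for $k\le\max(N,k_1)$. So for every $a>0$,
\begin{equation}\label{d2}
d_k^*\le\delta+e_k'+C_a\tau_k^{-a},\qquad\text{where }e_k'\ge0,\quad\sum_k\tau_k^{-2m}e_k'\le\delta .
\end{equation}
Set $b'=2m-n/2>1$ and $R=(\delta|\log\delta|)^{-1/(s+b')}$. Choose $\theta>0$, then $a$, then $J$ so that
\[
\theta(2m+\tfrac12)\le b'-\tfrac12,\qquad\theta(a-\tfrac12)\ge s+\tfrac12,\qquad2J-1>\max(a,2m)+n .
\]
We verify the hypothesis of Lemma~\ref{lS}.

Let $\mu\ge R^\theta$. In the definition of $\Sigma$, we use the $\ell^\infty$ bound on $\kappa_k$ for the term $e_k'$ of \eqref{d2}, and the $\ell^2$ bound for the other two terms. By Lemma~\ref{lB},
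\[
\Sigma(K^\mu)\le C\big(\delta\tau^{1/2}+\delta\tau^{b'}\log\tau+\tau^{1/2-a}\big)\|q\|\le CR^{-s}(\tau/R)^{1/2}\|q\|.
\]

Let $\mu<R^\theta$, so that $\tau=R^\theta$. By \eqref{d2}, estimate \eqref{cs} holds with $b=2m$. Therefore
\[
\Sigma(K^\mu)\le C\ell_\mu\big(\delta\tau^{2m+1/2}+\tau^{1/2-a}\big)\|q\|\le C\ell_\mu R^{-s-1/2}\|q\|.
\]
Lemma~\ref{lS} now gives $\|q\|\le CR^{-s}$. \qed

\section{Proof of the optimality result}\label{s6}

In this section $\Omega$ is the unit ball, and the notation for parameters is local to it. Let $r=|x|$ and $Y=x_n/r$. Fix $\vartheta\in C_0^\infty((1/2,1))$ with $0\le\vartheta\le1$ and $\vartheta\not\equiv0$. Set
\begin{equation}\label{pot}
q_1=tr^2+V,\quad q_2=tr^2-V,\qquad V=g(r)Y,\quad g(r)=\eta\,\vartheta(r/\varrho)\cos(\mu\log r).
\end{equation}
Since $q_2(x)=q_1(-x)$, the two spectra coincide, and we may take $\phi_k(q_2)(x)=\pm\phi_k(q_1)(-x)$. Depending on the sign, $e_k$ is twice the normal derivative of the odd part or of the even part of $\phi_k(q_1)$. We will show that every eigenfunction is almost even or almost odd.

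\begin{proposition}\label{p2}
Fix a sufficiently small $c_0>0$ and an integer $P\ge1$. There are positive constants $\varrho_0,\mu_0,c,C$ with the following property. Let
\[
\mu\ge\mu_0,\qquad\mu^{-P}\le\varrho\le\varrho_0,\qquad0<\eta\le c_0/\mu .
\]
Then there are $t\in[0,c_0]$, a choice of signs, and a set $S$ of indices such that
\[
d_k\le C\eta\varrho\mu^{-1/2}\mathbf 1_S(k)+C\mu^{-P},\qquad k\ge1 .
\]
Moreover, $S\subset[c(\mu/\varrho)^n,\infty)$, and $\#(S\cap[1,k])\le C\varrho^{n-1}k$ for all $k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t3}]
Put $\Lambda=\mu/\varrho$. For large $\mu$, scaling gives $\|V\|\asymp\eta\varrho^{n/2}$ and $\|V\|_{H^s}\le C\eta\varrho^{n/2}\Lambda^s$. We take $\eta=c'\varrho^{-n/2}\Lambda^{-s}$. Then $\|q\|\asymp\Lambda^{-s}$. In the cases below, $\eta\le c_0/\mu$ and \eqref{ap} hold if $c_0$ and $c'$ are small enough, since $s\ge1$.

For (i), take $\varrho=\varrho_0$ and $P\ge s+b+1/2$. Since $k\ge c\mu^n$ on $S$, we get $d_k\le C\mu^{-s-b-1/2}k^{b/n}$ for all $k$. This proves (i). For large $P$ the same pairs satisfy $\sum k^{-2m/n}d_k\le C\mu^{-s-1/2+n-2m}$, which proves the second claim of (ii).

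For $s\ge n/2$, take $\varrho=\mu^{-p}$ with $p$ large, and $P\ge(p+1)(s+2m)$. Then
\[
\sum_kk^{-2m/n}d_k\le C\eta\varrho^n\mu^{-1/2}\Lambda^{n-2m}+C\mu^{-P}\le C\mu^{(n-1)/2}\Lambda^{-(s+2m-n/2)}.
\]
Since $\mu=\Lambda^{1/(p+1)}$ and $p$ is arbitrary, the first claim of (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Write $H_0=A(tr^2)$ and $H=H_0+V$. Let $\Pi_l$ project onto spherical harmonics of degree $l$, and put $u_l=\Pi_lu$ and $\alpha_l=l+(n-2)/2$. Multiplication by $Y$ changes the degree by $\pm1$. Let $P_1=4P+2n+10$. We choose $\varrho_0$ small, then a threshold $\tau_0$ large, then $\mu_0$ large.

An eigenvalue $\tau^2$ of $H$ is called \emph{high} if $\varrho\tau\ge c_1\mu$, and \emph{low} otherwise. The small absolute constant $c_1$ is fixed in Step~4.

\smallskip
\emph{Step 1. Choice of $t$.} Let $H_l^-$ and $H_l^+$ be the compressions of $H$ to degrees $\le l$ and $>l$. Let $u$ be a normalized eigenfunction of either one, with eigenvalue $\lambda$. Use \eqref{rel} with $X=(1-r^2)x$, which vanishes on $\Gamma$. With $\nabla_{\mathbb S}$ the gradient on the unit sphere, $DX(\nabla u,\nabla\bar u)=(1-3r^2)|\nabla u|^2+2|\nabla_{\mathbb S}u|^2$. The compression has no effect when the equation is paired with $X\cdot\nabla u$ or with a radial multiple of $u$. Since $|q_1|+|r\partial_rq_1|\le Cc_0$, integration by parts gives
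\[
3\lambda\|ru\|^2=\lambda+2\|\nabla_{\mathbb S}u\|^2+n(n-4)/2+O(c_0).
\]

Let $\lambda^\pm(t)$ be ordered eigenvalues of $H_l^\pm$, with any two fixed indices, and put $f=\lambda^+-\lambda^-$. For almost every $t$ we have $\dot\lambda^\pm=\|ru^\pm\|^2\le1$, for suitable normalized eigenfunctions $u^\pm$. Also $\|\nabla_{\mathbb S}u^+\|^2\ge\|\nabla_{\mathbb S}u^-\|^2+1$. Hence, for small $c_0$,
\[
3\lambda^-\dot f\ge2-Cc_0-4|f|\ge1\quad\text{whenever }|f|\le1/8 .
\]
So for $\epsilon\le1/8$, the set $\{t\in[0,c_0]:|f(t)|\le\epsilon\}$ is an interval of length at most $C\epsilon\lambda^-(0)$.

There are $O(T^{2n+1})$ choices of $l$ and of two eigenvalues of size $O(T^2)$. Take $\epsilon=2T^{-2n-4}$ and sum over dyadic $T\ge\tau_0/2$. Outside a set of $t$ of measure $C/\tau_0\le c_0/2$, we obtain
\begin{equation}\label{gap}
\max_\pm\operatorname{dist}\big(\tau^2,\operatorname{spec}H_l^\pm\big)\ge\tau^{-2n-4}\qquad\text{for all }\tau\ge\tau_0,\ l\ge0 .
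\end{equation}
We also apply the argument with $V=0$. After removing another set of measure at most $c_0/4$, eigenvalues of $H_0$ below $2\tau_0^2$ that belong to different degrees are separated by a positive constant. We fix $t$ outside both sets.

\smallskip
\emph{Step 2. Every quasimode has a dominant parity.} Let $\tau^2$ be an eigenvalue with $\tau\ge\tau_0$, and let
\[
\|u\|=1,\qquad\|(H-\tau^2)u\|\le\tau^{-P_1}.
\]
Call $l$ a \emph{cut} if $\|gu_l\|+\|gu_{l+1}\|\le C_1\tau^{-P_1}$, where $C_1=C_1(n,P)$ is large. Project the equation onto degrees $\le l$ and $>l$. By \eqref{gap}, at every cut,
\begin{equation}\label{cut}
\min\big(\|\Pi_{\le l}u\|,\|\Pi_{>l}u\|\big)\le C\tau^{2n+4-P_1}.
\end{equation}

Put $\varrho'=\varrho$ if $\tau^2$ is high, and $\varrho'=\varrho_0$ if it is low. In the first case $(\varrho\tau)^{P+1}\ge c_1^P\tau$. So in both cases we may assume $2^{-\varrho'\tau}\le\tau^{-P_1}$.

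We claim that every $l\ge5\varrho'\tau$ is a cut. For $l\ge4\varrho'\tau$, use the weight
\[
\Phi=\big(\min(1,(\varrho'/r)^{l/2})-2^{-l/2}\big)_+ .
\]
It is supported in $r\le2\varrho'$, where $l^2/r^2\ge4\tau^2$. It is constant on $r\le\varrho'$, and $|\nabla\Phi|^2\le\frac{l^2}{2r^2}(\Phi^2+2^{-l})$. Pairing $F_l=(H_0-\tau^2)u_l$ with $\Phi^2u_l$ gives
\[
\frac{l^2}{16\varrho'^2}\|\Phi u_l\|^2\le\|F_l\|\,\|\Phi u_l\|+\frac{l^2}{2\varrho'^2}2^{-l}.
\]
Thus $a_l=\|u_l\|_{L^2(r<\varrho')}$ satisfies
\[
a_l\le C\tau^{-2}(a_{l-1}+a_{l+1})+C\tau^{-P_1}.
\]
Iterating this $P_1$ times proves the claim.

For smaller $l$ we use Debye's asymptotics \cite[Chapter~VIII]{W}. Uniformly for $0\le\alpha\le\tau/2$,
\begin{equation}\label{deb}
\begin{gathered}
\sqrt\tau J_\alpha(\tau)=\sqrt{2/\pi}\,(1-\alpha^2/\tau^2)^{-1/4}\cos\Theta(\alpha,\tau)+O(\tau^{-1/2}),\\
\Theta(\alpha,\tau)=\sqrt{\tau^2-\alpha^2}-\alpha\arccos(\alpha/\tau)-\pi/4 .
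\end{gathered}
\end{equation}
Call $l\le6\varrho_0\tau$ \emph{resonant} if $|\cos\Theta(\alpha_l,\tau)|<1/2$. If $l$ is not resonant, then $J_{\alpha_l}$ has no zero within $1/4$ of $\tau$. Hence $\|(H_0-\tau^2)^{-1}\Pi_l\|\le C/\tau$, and
\begin{equation}\label{nr}
\|u_l\|\le C\tau^{-1}\big(\eta\|u_{l-1}\|+\eta\|u_{l+1}\|+\|\Pi_l(H-\tau^2)u\|\big).
\end{equation}
In this range $\partial_\alpha\Theta=-\pi/2+O(\varrho_0)$. So for small $\varrho_0$, two resonant degrees of opposite parity are more than $2P_1+3$ apart. If no resonant degree lies between them, iteration of \eqref{nr} shows that there is a cut halfway between them.

Regard $-1$ as a cut. By \eqref{cut}, there are consecutive cuts $l'<l''$ such that $I=(l',l'']$ satisfies
\begin{equation}\label{loc}
\|u-\Pi_Iu\|\le C\tau^{2n+4-P_1}.
\end{equation}
Either $I$ is a single degree, or $I\subset[0,6\varrho'\tau]$ and all resonant degrees in $I$ have the same parity. Let $u^\sharp$ be the part of $u$ having the parity of that degree or of those degrees, and let $u^\flat=u-u^\sharp$. By \eqref{nr} and \eqref{loc}, $\|u^\flat\|\le C/\tau$.

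For $\tau\le\tau_0$ we use instead the separation of the eigenvalues of $H_0$ and the smallness of $\eta$. Altogether, there is $c_2>0$ such that for every eigenvalue $\tau^2$,
\begin{equation}\label{par}
\|(H-\tau^2)u\|\le c_2\tau^{-P_1}\|u\|\quad\Longrightarrow\quad\min\big(\|u_{\rm even}\|,\|u_{\rm odd}\|\big)\le\tfrac1{10}\|u\|.
\end{equation}
From now on $\phi=\phi_k(q_1)$ and $\tau^2=\lambda_k(q_1)$. The symbols $\sharp$ and $\flat$ refer to the dominant and the other parity of $\phi$. We choose the sign so that $d_k=2\|\partial_\nu\phi^\flat\|_\Gamma$.

\smallskip
\emph{Step 3. High eigenvalues.} By \eqref{tr} and \eqref{loc}, the degrees outside $I$ contribute at most $C\tau^{-P}\le C\mu^{-P}$ to $d_k$. Let $S$ be the set of $k$ for which $\tau^2$ is high and $I$ is not a single degree. For the other high eigenvalues there is nothing more to prove.

Clearly $S\subset[c(\mu/\varrho)^n,\infty)$. If $k\in S$ and $\tau\le T$, then by \eqref{loc} and Chebyshev's inequality,
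\[
\|\Pi_{\le6\varrho T}\,\mathbf 1_{[0,100T^2]}(A(0))\,\phi\|\ge1/2 .
\]
This projection has rank $O((\varrho T)^{n-1}T)$. Bessel's inequality gives the stated count of $S$.

Let $k\in S$. By \eqref{nr}, $\|\Pi_I\phi^\flat\|\le C\eta/\tau$. Put $U_l(r)=\tau^{1/2}r^{1-n/2}J_{\alpha_l}(\tau r)$. By \eqref{deb} and Lommel's formula, $\int_0^1U_l^2r^{n-1}dr\asymp1$ for $l\le7\varrho_0\tau$. Also $|U_l(1)|\ge c$ for non-resonant $l$.

Let $Z=\sum U_lZ_l$, where $l$ runs over the degrees in $I$ of parity $\flat$, and the spherical harmonics $Z_l$ satisfy $\sum\|Z_l\|_\Gamma^2=1$. Green's formula gives
\[
(\partial_\nu\phi,Z)_\Gamma=(q_1\phi,Z)=(V\phi,Z)+O(\eta/\tau).
\]
The free outgoing resolvent has norm $O(1/\tau)$ on $L^2(\Omega)$. So $\phi$ differs by $O(1/\tau)$ in $L^2(\Omega)$ from a solution $\sum U_lY_l$ of the Helmholtz equation. Here $Y_l$ has degree $l$, and $\sum_{l\le7\varrho_0\tau}\|Y_l\|_\Gamma^2\le C$. Taking the supremum over $Z$, we get
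\begin{equation}\label{born}
\|\partial_\nu\Pi_I\phi^\flat\|_\Gamma\le C\sup_{\alpha\ge0}\Big|\int_0^\infty g(r)\,\tau r\,J_\alpha(\tau r)J_{\alpha+1}(\tau r)\,dr\Big|+C\eta/\tau .
\end{equation}

For $0<\Re z<2$, the Weber-Schafheitlin formula \cite[\S13.41]{W} gives
\[
\int_0^\infty J_\alpha(r)J_{\alpha+1}(r)r^{-z}dr=\frac1{2\sqrt\pi}\,\frac{\Gamma(\frac12+\frac z2)}{\Gamma(1+\frac z2)}\,\frac{\Gamma(\alpha+1-\frac z2)}{\Gamma(\alpha+1+\frac z2)}.
\]
On the imaginary axis the last quotient has modulus $1$. The right side is therefore $O((1+|z|)^{-1/2})$ there, uniformly in $\alpha$. Write
\[
r\vartheta(r/\varrho)=\varrho\int\tilde\vartheta(y)(r/\varrho)^{-iy}\,dy
\]
with $\tilde\vartheta$ a Schwartz function. Insert a factor $r^{-\epsilon}$ into the integral in \eqref{born}, and let $\epsilon\to0$. This bounds the integral by
\[
C\eta\varrho\int|\tilde\vartheta(y)|(1+|y+\mu|)^{-1/2}dy\le C\eta\varrho\mu^{-1/2}.
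\]
Since $\eta/\tau\le C\eta\varrho/\mu$, the claim follows for high eigenvalues.

\smallskip
\emph{Step 4. Low eigenvalues.} Put $h=1/\mu$. We show that $d_k=O(h^\infty)$. All powers of $\tau$ and $1/\varrho$ are now bounded by powers of $1/h$. The idea is that each application of $V$ both reverses the parity and shifts the frequency in $\log r$ by $\pm\mu$.

Write $r=\varrho e^y$ and $u=r^{(n-2)/2}\phi$ on $|y|<3$. Then $(\mathcal P+h^2W)u=0$, where
\[
\mathcal P=h^2\big(-\partial_y^2+\alpha_l^2+r^2(tr^2-\tau^2)\big)\ \text{ on degree }l,\qquad W=r^2V=(we^{iy/h}+\bar we^{-iy/h})Y .
\]
The function $w(y)$ is bounded in $C^\infty$ and supported in $[-\log2,0]$. We use the semiclassical calculus in $y$ \cite[Chapter~4]{Z}, with dual variable $\xi$. Symbols are compactly supported in $|y|<3$, and they may depend on $l$ with uniform bounds. The function $u$ is cut off outside their support.

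If $c_1$ is small, the symbol of $\mathcal P$ is at least $\xi^2/2$ on $|\xi|\ge1/5$, for every $l$. Let $\mathsf a$ be a symbol of order at most one, supported in $|\xi|\ge1/5$. The elliptic parametrix gives
\[
\Op_h(\mathsf a)u=h^2\,\Op_h(\mathsf a')Wu+O(h^\infty),
\]
where $\mathsf a'$ is a bounded symbol supported in $\operatorname{supp}\mathsf a$. It follows that $\Op_h(\mathsf a)u=O(h^\infty)$ whenever $\mathsf a$ is supported in one of the sets
\begin{equation}\label{wf}
\{|y|\ge1,\ |\xi|\ge1/5\},\qquad\{\operatorname{dist}(\xi,\mathbb Z)\ge1/5\}.
\end{equation}
Indeed, $W$ vanishes near the first set. The second set is invariant under the shifts $\xi\mapsto\xi\pm1$ produced by $W$, so there we can iterate and gain $h^2$ each time.

Choose a smooth $\kappa$ with $\kappa(\xi+1)=1-\kappa(\xi)$ and $\kappa=0$ on $[-1/3,1/3]$. Choose $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. Set $v=\Op_h(\chi(y)\kappa(\xi))u$. The derivatives of $\chi\kappa$ are supported in the sets \eqref{wf}, and conjugation by $e^{\pm iy/h}$ replaces $\kappa$ by $1-\kappa$. Therefore
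\begin{equation}\label{v}
\mathcal Pv=-h^2W(u-v)+O(h^\infty).
\end{equation}
The function $\tilde\phi=r^{-(n-2)/2}v$ is compactly supported in $\Omega$. By \eqref{v},
\[
(H_0-\tau^2)\tilde\phi=-V(\phi-\tilde\phi)+O(h^\infty),\qquad(H_0-\tau^2)(\phi-\tilde\phi)=-V\tilde\phi+O(h^\infty).
\]
Since $V$ reverses the parity, $\phi'=(\phi-\tilde\phi)^\flat+\tilde\phi^\sharp$ satisfies
\[
(H-\tau^2)\phi'=O(h^\infty),\qquad\partial_\nu\phi'=\partial_\nu\phi^\flat .
\]
The operator $\mathcal P$ is elliptic on the support of $\chi\kappa$. So \eqref{v} also gives
\[
\|\tilde\phi^\sharp\|\le Ch^2\|(\phi-\tilde\phi)^\flat\|+O(h^\infty).
\]

Suppose that $\|\phi'\|\ge h^j$ for a fixed $j$ and small $h$. Then $\phi'/\|\phi'\|$ is an $O(h^\infty)$ quasimode, and its $\sharp$ part has norm at most $1/10$. The quasimode $\phi+\phi'/\|\phi'\|$ has norm at most $2$, while its even and odd parts both have norm at least $4/5$. This contradicts \eqref{par}. Hence $\|\phi'\|=O(h^\infty)$, and by the equation also $\|\Delta\phi'\|=O(h^\infty)$. By \eqref{tr}, $d_k=2\|\partial_\nu\phi'\|_\Gamma=O(h^\infty)$.
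\end{proof}

\end{document}
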